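\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Aff}{\mathrm{Aff}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\begin{document}
\title[Polynomials, spirals, and spheres]{Polynomials, spirals, and spheres in the equicritical strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
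The monic squarefree polynomials of degree $n$ whose critical points have prescribed multiplicities form an equicritical stratum. Salter asked whether these strata are aspherical. We prove that a stratum with $p$ critical points is aspherical if and only if $p\le 2$, and that for $p \ge 3$ its homotopy group $\pi_{p-1}$ has infinite rank. A similar statement holds for spaces of logarithmic differentials on the sphere with fixed residues in a half-plane. We find the spheres by writing down families of spiralling harmonic curves, and then showing that such families can be realized by polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge 2$. The monic complex polynomials of degree $n$ with distinct roots form a classifying space for the braid group. This space is cut into strata by the multiplicities of the roots of the derivative.

\begin{defn}
Let $\kappa=(k_1,\ldots,k_p)$ be a partition of $n-1$ into $p$ positive parts. The \textit{equicritical stratum} $X(\kappa)$ is the space of monic squarefree polynomials $f$ of degree $n$ such that
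$$f'(z)=n\prod_{i=1}^p (z-w_i)^{k_i}$$
for some distinct points $w_1,\ldots,w_p\in\C$.
\end{defn}

\begin{example}\label{ex:quartic}
Up to translation of the variable, $X(1,1,1)$ consists of the quartics $z^4+az^2+bz+c$ with nonzero discriminant and with $8a^3+27b^2\neq 0$.
\end{example}

The study of these spaces was begun by Salter \cite{Salter1}. As part of the Main Question of that article, he asks whether $X(\kappa)$ is a $K(\pi,1)$. He presents this as a version of the conjecture of Kontsevich and Zorich \cite{KZ} on strata of holomorphic differentials, and he compares it with the conjecture of Arnol'd, Pham and Thom on discriminant complements. The answer is easily seen to be yes when $p\le 2$. For larger $p$, the image of the fundamental group in the braid group has been studied in \cite{Salter1,Salter2}; see also \cite{HuxfordSalter} for the case $p=2$. To our knowledge, asphericity has not previously been decided for any stratum with $p\ge3$, including that of Example \ref{ex:quartic}.

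The following two theorems answer Salter's question for every stratum.

\begin{thm}\label{thm:main}
The stratum $X(\kappa)$ is aspherical if and only if $p\le 2$.
\end{thm}

\begin{thm}\label{thm:groups}
Suppose that $p\ge 3$.
\begin{enumerate}
\item The group $\pi_{p-1}(X(\kappa))$ has infinite rank. More generally, $\pi_{j(p-2)+1}(X(\kappa))$ has infinite rank for every $j\ge 1$.
\item The universal cover of $X(\kappa)$ has homology of infinite rank in degree $p-1$.
\item The fundamental group of $X(\kappa)$ contains $\Z^{p+1}$.
\end{enumerate}
\end{thm}

It costs nothing to work in greater generality. The critical points of $f$ are the zeros of $df/f$, a differential whose finite poles all have residue $1$, and we may allow other residues.

\begin{defn}\label{def:fibre}
Let $\PP$ be the space of tuples $(z_1,\ldots,z_n,w_1,\ldots,w_p)$ of distinct complex numbers with $z_1=0$ and $z_2=1$. Suppose that $\rho=(\rho_1,\ldots,\rho_n)\in\C^n$ satisfies $\Re\rho_j>0$ for all $j$, and put $\sigma=\sum_j\rho_j$. The \textit{isoresidual fibre} $Z(\kappa,\rho)$ is the subset of $\PP$ on which
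\begin{equation}\label{eq:fibre}
\sum_{j=1}^n\frac{\rho_j}{z-z_j}=\sigma\,\frac{\prod_i (z-w_i)^{k_i}}{\prod_j (z-z_j)}
\end{equation}
holds identically in $z$.
\end{defn}

The terminology is that of \cite{GendronTahar}. When the $\rho_j$ are positive integers, $Z(\kappa,\rho)$ parametrizes normalized polynomials whose roots have multiplicities $\rho_j$ and whose remaining critical points have multiplicities $k_i$.

\begin{thm}\label{thm:fibres}
If $p\le2$, then every component of $Z(\kappa,\rho)$ is aspherical. If $p\ge 3$, then $Z(\kappa,\rho)$ has a component which satisfies parts (1) and (2) of Theorem \ref{thm:groups}, and whose fundamental group contains $\Z^p$.
\end{thm}

Chen, Huang, Qiu and Yu have recently found non-aspherical strata of meromorphic differentials in genus one \cite{CHQY1}, and then of holomorphic differentials \cite{CHQY2}, thereby disproving the Kontsevich--Zorich conjecture. Those results concern entire strata in positive genus. In genus zero the entire strata are essentially configuration spaces, and they are aspherical. The spheres in our theorems appear only when the residues are fixed.

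One step of our proof uses the objects studied by Martin, Savitt and Singer \cite{MSS} and by Savitt \cite{Savitt}, the harmonic curves
$$C_\theta(f)=\{z \ : \ \Im(e^{-i\theta}f(z))=0\}.$$
Savitt records the topology of this family of curves as a necklace of noncrossing matchings, and proves that every necklace comes from a polynomial. In other words, one may design the curves first and look for the polynomial afterwards. We prove a similar statement with parameters, for curves of the following kind.

\begin{defn}\label{def:spiral}
A \textit{spiral differential} of type $\kappa$ is a differential
$$\omega=\sum_{j=1}^n \frac{r_j\,dz}{z-z_j}, \qquad \Re r_1=\cdots=\Re r_n=1,$$
with distinct poles $z_j$, whose zeros are $p$ distinct points $w_1,\ldots,w_p$ of orders $k_1,\ldots,k_p$. Its \textit{configuration} is the point of $\PP$ obtained from $(z_1,\ldots,w_p)$ by an affine change of variable.
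\end{defn}

Such an $\omega$ is the logarithmic derivative of $f=\prod_j(z-z_j)^{r_j}$. The function $f$ is multivalued, but any two of its branches differ by a positive real factor. Hence the curves $C_\theta(f)$ still make sense. They look like the curves of a polynomial, except that they spiral around the roots.

The plan of the proof is as follows. In Section \ref{sec:fibres} we check that $Z(\kappa,\rho)$ is a smooth affine variety of dimension $p-1$, and we relate it to $X(\kappa)$. In Section \ref{sec:realize} we show that any compact family of spiral differentials can be deformed into $Z(\kappa,\rho)$. The advantage of spiral differentials is that the $r_j$ may be very large. In Section \ref{sec:spirals} we use this freedom to put two roots very close together and the other roots very far away. The critical points can then move freely, subject only to one linear equation in their reciprocals. This equation defines a generic hyperplane section of the braid arrangement in $\C^p$. In Section \ref{sec:spheres} the Lefschetz theorem supplies a copy of the $(p-1)$-skeleton of a $p$-dimensional torus in that section. The fibre $Z(\kappa,\rho)$ has too small a dimension for the missing $p$-cell to be filled in, and the boundary of that cell is the sphere that we want.

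\section{Strata and isoresidual fibres}\label{sec:fibres}

The facts in this section are known (compare \cite[Section 2]{Salter1} and \cite{GendronTahar}). We include their short proofs.

\begin{prop}\label{prop:dimension}
The fibre $Z(\kappa,\rho)$ is a smooth affine variety, each of whose components has dimension $p-1$. Consequently each component has the homotopy type of a CW complex of dimension at most $p-1$.
\end{prop}

\begin{proof}
The space $\PP$ is the complement of a hyperplane arrangement in $\C^{n+p-2}$, so it is affine. After clearing denominators, \eqref{eq:fibre} equates two polynomials of degree $n-1$ with the same leading coefficient. It therefore imposes $n-1$ equations, and every component has dimension at least $p-1$. It remains to bound the Zariski tangent spaces.

Let $(\dot z_j,\dot w_i)$ be a solution of the linearized equations, and put
$$R(z)=-\sum_j\frac{\rho_j\dot z_j}{z-z_j}\,.$$
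Then $R'$ is the variation of the left side of \eqref{eq:fibre}. Comparing with the variation of the right side, we see that $R'$ vanishes to order at least $k_i-1$ at $w_i$.

Impose the $p-1$ linear conditions $R(w_1)=\cdots=R(w_p)$, and call the common value $c$. Then $R-c$ has at least $\sum_i k_i=n-1$ zeros. It has at most $n-2$ poles, since $\dot z_1=\dot z_2=0$. Hence $R$ is constant and every $\dot z_j$ is zero. The linearized equation now reads $\sum_i k_i\dot w_i/(z-w_i)=0$, so every $\dot w_i$ is zero too. Thus the tangent space has dimension at most $p-1$.

The last assertion is the theorem of Andreotti and Frankel \cite{AF} that a smooth affine variety of dimension $d$ has the homotopy type of a CW complex of dimension at most $d$.
\end{proof}

Write $\one=(1,\ldots,1)$, and let $\Aff\simeq S^1$ be the group of affine transformations of $\C$.

\begin{prop}\label{prop:cover}
The stratum $X(\kappa)$ is connected, and it has $\Aff\times Z(\kappa,\one)$ as a finite covering space.
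\end{prop}

\begin{proof}
A polynomial in $X(\kappa)$ is determined by its critical points and its constant term. The allowed values of $(w_1,\ldots,w_p,f(0))$ form a nonempty Zariski open subset of $\C^{p+1}$, so $X(\kappa)$ is connected.

Labelling the roots and the critical points gives a finite covering space. On it, there is a unique affine change of variable taking the first two roots to $0$ and $1$. This identifies the covering space with $\Aff\times Z(\kappa,\one)$.
\end{proof}

\begin{cor}\label{cor:small}
If $p\le 2$, then $X(\kappa)$ and all the components of $Z(\kappa,\rho)$ are aspherical.
\end{cor}

\begin{proof}
By Proposition \ref{prop:dimension}, each component of $Z(\kappa,\rho)$ has the homotopy type of a graph. Now apply Proposition \ref{prop:cover}.
\end{proof}

\section{Realizing families of harmonic curves}\label{sec:realize}

Let $\omega$ be a spiral differential, and put $U=\C\setminus\{z_1,\ldots,z_n\}$. The period of $\Im\omega$ around each $z_j$ is $2\pi$. We therefore have a function
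$$\theta=\Im\int\omega \ : \ U\rightarrow \R/2\pi\Z,$$
well defined up to an additive constant. Its critical points are the $w_i$. Away from them, let $V$ be the vector field with $\omega(V)=1$; it is tangent to the level sets of $\theta$.

Near $z_j$ there is a holomorphic coordinate $\zeta$ in which $\omega=r_j\,d\zeta/\zeta$. The trajectories of $V$ are the spirals $\zeta_0e^{s/r_j}$. They move away from $z_j$, because $\Re(1/r_j)>0$. Likewise the trajectories near $\infty$ tend to $\infty$, because $\Re\sum_jr_j=n>0$.

\begin{lemma}\label{lemma:curves}
If $\theta_0$ is a regular value of $\theta$, then $\theta^{-1}(\theta_0)$ consists of $n$ trajectories of $V$, one running from each $z_j$ to $\infty$.
\end{lemma}

\begin{proof}
Remove a small disk $\{|\zeta|<\epsilon\}$ about each $z_j$, and a similar disk about $\infty$. What is left of the level set is a compact $1$-manifold, oriented by $V$. It enters exactly once through each of the $n$ small circles, and it can leave only through the circle about $\infty$.

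It has no closed component. Indeed, $\Im\omega$ would have period zero on such a component, which would therefore enclose no pole. But then $\omega$ would have period zero on it, whereas $\Re\omega(V)>0$.
\end{proof}

We shall use the measurable Riemann mapping theorem in the following form \cite{AB}. If $\mu$ is a measurable function on $\C$ with $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism $g^\mu$ of $\C$ which fixes $0$ and $1$ and satisfies $g^\mu_{\bar z}=\mu g^\mu_z$. Every smooth local solution of this equation is a holomorphic function of $g^\mu$. If $\mu_\nu\to\mu$ almost everywhere and $\sup_\nu\|\mu_\nu\|_\infty<1$, then $g^{\mu_\nu}\to g^\mu$ locally uniformly.

\begin{thm}\label{thm:realize}
Let $K$ be a compact metric space, and let $(\omega_x)_{x\in K}$ be a continuous family of spiral differentials of type $\kappa$, with poles and zeros labelled continuously. Then the map $K\to\PP$ sending $x$ to the configuration of $\omega_x$ is homotopic in $\PP$ to a map with values in $Z(\kappa,\rho)$.
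\end{thm}

\begin{proof}
We may assume that $z_1=0$ and $z_2=1$ throughout the family. Multiplying $\rho$ by a positive number does not change $Z(\kappa,\rho)$, so we may also assume that $\Re\rho_j\ge1$ for all $j$. The proof has three steps.

\smallskip
\textit{Step 1.} We construct functions $h_j(x,z)\ge0$ for $1\le j\le n$, defined whenever $z$ is not a pole of $\omega_x$, with these properties:
\begin{enumerate}
\item $h_j$ is bounded, continuous in $(x,z)$, and smooth in $z$;
\item for each $x$, the function $h_j(x,\cdot)$ vanishes near the zeros of $\omega_x$;
\item for each $x$, the form $h_j\Im\omega_x$ is closed, with period $2\pi$ around $z_j$ and period $0$ around the other finite poles.
\end{enumerate}
These conditions are preserved by convex combinations whose coefficients depend only on $x$. Using a finite partition of unity on $K$, it is therefore enough to construct the $h_j$ for $x$ near a given point $x_0$.

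For such $x$, define $\theta_x$ by integrating from a fixed base point. Its critical values depend continuously on $x$. Hence there is an open interval $I\subset\R/2\pi\Z$ consisting of regular values of $\theta_x$ for all $x$ near $x_0$. Choose a smooth function $b\ge 0$ with compact support in $I$ and with integral $2\pi$.

By Lemma \ref{lemma:curves}, a point $z$ with $\theta_x(z)\in I$ lies on a trajectory issuing from a unique pole. The index of that pole is a locally constant function of $(x,z)$: a backward trajectory which enters a small disk about $z_j$ tends to $z_j$, and entering the disk is an open condition. Define $h_j(x,z)=b(\theta_x(z))$ if $\theta_x(z)\in I$ and this index is $j$, and $h_j(x,z)=0$ otherwise.

Locally $h_j\Im\omega_x$ is either $b(\theta_x)\,d\theta_x$ or $0$, and (1) and (2) follow, as does closedness. On the small circle about $z_l$ used in Lemma \ref{lemma:curves}, the function $\theta_x$ takes each value once, and all trajectories issue from $z_l$. This gives the periods in (3).

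\smallskip
\textit{Step 2.} We now suppress $x$ from the notation. Put
$$c=\sum_j i(\rho_j-r_j)h_j, \qquad \eta=\omega+c\,\Im\omega\,.$$
Then $\eta$ is a smooth closed form on $U$. It agrees with $\omega$ near the $w_i$, it has period $2\pi i\rho_j$ around $z_j$, and it satisfies $\eta(V)=1$. We can write
$$\eta=\Bigl(1-\frac{ic}{2}\Bigr)\omega+\frac{ic}{2}\,\overline{\omega}\,.$$
Consequently every local primitive $H$ of $\eta$ satisfies $H_{\bar z}=\mu H_z$, where
$$\mu=\frac{ic}{2-ic}\cdot\frac{\overline{\omega/dz}}{\omega/dz}\,,$$
and $\mu$ is taken to be $0$ near the $w_i$.

The function $c$ is bounded, uniformly in $x$, and $\Im c=\sum_j(\Re\rho_j-1)h_j\ge0$. Since $|2-ic|^2=4+4\Im c+|c|^2$, we have $\|\mu\|_\infty\le k$ for some $k<1$ independent of $x$. Moreover $\mu$ is continuous in $(x,z)$ away from the poles and zeros. Therefore the homeomorphisms $g^{t\mu}$ depend continuously on $(x,t)\in K\times[0,1]$. Applying them to the poles and zeros of $\omega_x$ gives a homotopy of maps $K\to\PP$, which begins at the configuration map.

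\smallskip
\textit{Step 3.} It remains to check that this homotopy ends in $Z(\kappa,\rho)$. Put $g=g^\mu$. The functions $H\circ g^{-1}$ are holomorphic, and their differentials fit together to give a holomorphic form $\omega^\sharp$ on $g(U)$. Now $H$ is a local diffeomorphism away from the $w_i$, and it has local degree $k_i+1$ at $w_i$. Hence the zeros of $\omega^\sharp$ are exactly the points $g(w_i)$, with orders $k_i$.

On a small punctured disk about $z_j$, the function $\xi=\exp(H/\rho_j)$ is single-valued. Each point of this disk is reached from the boundary circle by flowing backwards along $V$ for some time $s$, and $s\to\infty$ as the point approaches $z_j$. Along the way $H$ changes by $-s$. As $\Re(1/\rho_j)>0$, it follows that $\xi\to0$ at $z_j$. Thus $\xi\circ g^{-1}$ extends holomorphically, with a zero at $g(z_j)$. So $\omega^\sharp$, which is $\rho_j$ times its logarithmic derivative, has a simple pole there. The residue is $\rho_j$, by our computation of the periods of $\eta$.

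The same argument, using $\exp(-H/\sigma)$ and flowing forwards, shows that $\omega^\sharp$ has a simple pole at $\infty$. We conclude that
$$\omega^\sharp=\sum_j\frac{\rho_j\,dz}{z-g(z_j)}\,,$$
and so the points $g(z_j)$ and $g(w_i)$ satisfy \eqref{eq:fibre}.
\end{proof}

\begin{remark}
When $\rho=\one$ we have $\Im\eta=\Im\omega$. In that case $g$ carries the curves of $\omega$ onto the curves $C_\theta$ of the polynomial $\prod_j(z-g(z_j))$, up to a shift of $\theta$. The construction only slides the curves along themselves, so as to undo the spiralling.
\end{remark}

\begin{remark}
The deformation above is a shear along strips of trajectories. It is in the spirit of the wringing of Branner and Hubbard \cite{BH}, and of the deformations of polynomials in \cite{Salter1,DM}. Chen, Mullane, Salter and Tahar \cite{CMST} prove the much more general result that the residue map is a stratified fibration over the resonance arrangement. Theorem \ref{thm:realize} is an elementary instance of that phenomenon; we do not use their theorem.
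\end{remark}

\section{Spirals from a hyperplane section}\label{sec:spirals}

From now on we suppose that $p\ge3$, and we put $m=n-2\ge 2$. Define
\begin{align*}
M&=\{u\in\C^p \ : \ u_1,\ldots,u_p \text{ are distinct and nonzero}\},\\
W&=\{u\in M \ : \ k_1u_1+\cdots+k_pu_p=1\}.
\end{align*}
Thus $M$ is the complement of the braid arrangement of rank $p$. Let $q:\PP\to M$ be the map given by $u_i=1/w_i$.

\begin{prop}\label{prop:family}
Let $K$ be a compact metric space, and let $u:K\to W$ be a continuous map such that the function $\prod_iu_i^{k_i}$ has a continuous $m$th root on $K$. Then there is a continuous map $F:K\to Z(\kappa,\rho)$ such that $q\circ F$ is homotopic to $u$ as a map into $M$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:realize}, it suffices to find a continuous labelled family of spiral differentials over $K$ whose configuration map, followed by $q$, is homotopic to~$u$. Put
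$$Q_u(z)=\prod_i(1-u_iz)^{k_i}.$$
This polynomial has degree $m+1$. Since $u$ takes values in $W$, it has the form $Q_u=1-z+O(z^2)$.

Let $\delta$ be a small real parameter, and set $\epsilon=\delta/(\delta+i)$. Consider the equation
\begin{equation}\label{eq:solve}
(2z+\tau)(1+\epsilon G)+(z^2+\delta^2\tau^2)\,G'=\lambda Q_u\,.
\end{equation}
The unknowns are $\lambda,\tau\in\C$, and a polynomial $G$ of degree at most $m$ with $G(0)=0$. Comparing coefficients, we have $m+2$ equations in $m+2$ unknowns.

When $\delta=0$ the system is linear, namely $2z+\tau+z^2G'=\lambda Q_u$. The coefficient of $z$ determines $\lambda$, the constant term then determines $\tau$, and the remaining coefficients determine $G$. So the system is nonsingular, and its solution is
$$\lambda=\tau=-2,\qquad G'=-2\,\frac{Q_u-1+z}{z^2}\,.$$
By the implicit function theorem and the compactness of $K$, this solution extends continuously to all sufficiently small $\delta$.

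For small $\delta>0$, put $a=i\delta\tau$ and define
\begin{equation}\label{eq:omega}
\omega=\left(\frac{2z+\tau}{z^2-a^2}+\frac{G'}{1+\epsilon G}\right)dz
=\frac{\lambda\,Q_u(z)\,dz}{(z^2-a^2)(1+\epsilon G)}\,.
\end{equation}
The second equality is \eqref{eq:solve}. We locate the poles and zeros of $\omega$ as $\delta\to0$; all estimates are uniform on $K$.

The points $z_1=a$ and $z_2=-a$ are distinct and tend to $0$. The points $w_i=1/u_i$ stay in a compact subset of $\C\setminus\{0\}$. The coefficients of $G$ are bounded, and its leading coefficient tends to
$$\gamma=\frac{2(-1)^{n}}{m}\prod_iu_i^{k_i}\neq0\,.$$
By Rouch\'e's theorem, $1+\epsilon G$ has $m$ simple roots, one asymptotic to each of the $m$ values of $(-\epsilon\gamma)^{-1/m}$. These roots tend to $\infty$. Our hypothesis on $u$ allows us to label them continuously as $z_3,\ldots,z_n$.

Fix $\delta>0$ small enough for all of this to hold. Then $\omega$ has $n$ distinct simple poles in $\C$, and it has zeros of order $k_i$ at the $w_i$. From the first expression in \eqref{eq:omega}, the residues are
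$$r_1=1-\frac{i}{2\delta},\qquad r_2=1+\frac{i}{2\delta},\qquad r_3=\cdots=r_n=\frac1\epsilon=1+\frac{i}{\delta}\,.$$
They all have real part $1$, and so $\omega$ is a spiral differential of type $\kappa$.

The affine map taking $z_1,z_2$ to $0,1$ is $z\mapsto(z-a)/(-2a)$. Hence $q$ sends the configuration of $\omega$ to the point with coordinates
$$-2a\cdot\frac{u_i}{1-au_i}\,.$$
Since $\tau$ is close to $-2$, the common factor $-2a$ is null-homotopic as a map from $K$ to $\C\setminus\{0\}$. The numbers $u_i/(1-sau_i)$ are distinct and nonzero for all $s\in[0,1]$. It follows that this map $K\to M$ is homotopic to $u$.
\end{proof}

\begin{remark}
Placing roots far away, where they barely disturb the curves in a bounded region, is the inductive device of \cite{MSS,Savitt}. The pair $\pm a$ has no counterpart for polynomials. Its two residues are large and nearly opposite, so that from a distance the pair looks like a double pole. The equation of $W$ fixes the residue at this double pole.
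\end{remark}

\section{Spheres in the strata}\label{sec:spheres}

We recall the Zariski--Lefschetz theorem of Hamm and L\^e \cite{HammLe}. Let $D\subset\mathbb{P}^p$ be a hypersurface, and let $L$ be a hyperplane transverse to every stratum of a Whitney stratification of $D$. Then the pair $(\mathbb{P}^p\setminus D,\,L\setminus D)$ is $(p-1)$-connected.

\begin{lemma}\label{lemma:generic}
The pair $(M,W)$ is $(p-1)$-connected.
\end{lemma}

\begin{proof}
Let $D$ be the union of the hyperplane at infinity and the hyperplanes $u_i=0$ and $u_i=u_l$, stratified by their intersections. Let $L$ be the closure of the affine hyperplane $\sum_ik_iu_i=1$. A hyperplane is transverse to a linear subspace unless it contains that subspace. Every intersection of our hyperplanes that is nonempty contains a zero-dimensional one. So we need only check that $L$ avoids the zero-dimensional strata.

These are the origin, and the points at infinity in the directions of the indicator vectors of the nonempty sets $S\subset\{1,\ldots,p\}$. The origin is not on $L$. Neither are the other points, since $\sum_{i\in S}k_i>0$.
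\end{proof}

Let $T=(S^1)^p$ have its product cell structure, with one cell of dimension $p$. Let $T'$ be its $(p-1)$-skeleton, and let $\iota:T'\to T$ be the inclusion. As $p\ge3$, we have $\pi_1(T')=\Z^p$. The universal cover $\widetilde T'$ is the $(p-1)$-skeleton of the cubical structure on $\R^p$. It is homotopy equivalent to an infinite wedge of spheres of dimension $p-1$.

The space $T'$ is Hattori's model for the complement of a generic arrangement \cite{Hattori}. The next lemma is a variation on his computation; see also \cite{DP} for the homotopy groups of generic sections of aspherical arrangements.

\begin{lemma}\label{lemma:skeleton}
Let $Y$ be a connected space with the homotopy type of a CW complex of dimension at most $p-1$. Suppose that $\phi:T'\to Y$ and $\psi:Y\to T$ satisfy $\psi\phi\simeq\iota$. Then $\pi_1(Y)$ contains $\Z^p$, and the groups
$$H_{p-1}(\widetilde Y) \qquad\text{and}\qquad \pi_{j(p-2)+1}(Y)\quad (j\ge1)$$
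have infinite rank, where $\widetilde Y$ is the universal cover of $Y$.
\end{lemma}

\begin{proof}
The first claim holds because $\iota$ is an isomorphism on $\pi_1$. By cellular approximation we may assume that $\psi$ takes values in $T'$. Then $\psi\phi$ is homotopic to a cellular map $\chi:T'\to T'$, and there is a cellular homotopy from $\iota$ to $\iota\chi$. Lift this homotopy to the universal covers, starting from the inclusion $\widetilde T'\subset\R^p$. It ends at a lift $\widetilde\chi$ of $\chi$ which commutes with the deck transformations.

Put $\Lambda=\Z[t_1^{\pm1},\ldots,t_p^{\pm1}]$, and let $C_*$ be the cellular chain complex of $\R^p$, viewed as a complex of free $\Lambda$-modules. The module $C_p$ is generated by a single cube $e$, and
$$\partial e=\sum_{i=1}^p\pm(t_i-1)e_i\,,$$
where the $e_i$ are faces of $e$. Since $\R^p$ is contractible, $H_{p-1}(\widetilde T')$ is the free $\Lambda$-module generated by $\partial e$.

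The lifted homotopy gives $\Lambda$-linear maps $P:C_l\to C_{l+1}$ for $l\le p-1$, with $\widetilde\chi_*-\mathrm{id}=\partial P+P\partial$. Write $P(\partial e)=\nu e$ with $\nu\in\Lambda$. The formula for $\partial e$ shows that $\nu$ lies in the ideal generated by the elements $t_i-1$. In particular $1+\nu\neq0$. Now
$$\widetilde\chi_*(\partial e)=\partial e+\partial P(\partial e)=(1+\nu)\,\partial e\,.$$
Since $\Lambda$ is an integral domain, $\widetilde\chi_*$ is injective on $H_{p-1}(\widetilde T')$. This group has infinite rank, and $\widetilde\chi$ factors up to homotopy through $\widetilde Y$. Hence $H_{p-1}(\widetilde Y)$ has infinite rank.

By the Hurewicz theorem, $\widetilde\chi_*$ is also injective on $\pi_{p-1}(\widetilde T')$, so $\pi_{p-1}(Y)$ has infinite rank. This is the case $j=1$.

For general $j$, recall that the rational homotopy Lie algebra of a simply connected wedge of spheres is the free graded Lie algebra on the classes of the spheres \cite[Section 24]{FHT}. For $\widetilde T'$, the brackets of length $j$ lie in $\pi_{j(p-2)+1}(\widetilde T')\otimes\Q$ and span an infinite-dimensional space. An injective linear map of the generators induces an injective map of free graded Lie algebras over $\Q$. So $\widetilde\chi_*$ is injective on all rational homotopy groups, and the factorization through $\widetilde Y$ completes the proof.
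\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
The case $p\le2$ is Corollary \ref{cor:small}, so suppose that $p\ge3$. Define $\alpha:T\to M$ by
$$\alpha(t_1,\ldots,t_p)=(t_1^m,\,2t_2^m,\,\ldots,\,p\,t_p^m)\,.$$
By Lemma \ref{lemma:generic}, the restriction $\alpha|_{T'}$ is homotopic to a map $u:T'\to W$. The function $\prod_iu_i^{k_i}$ has a continuous $m$th root along $\alpha$, and therefore also along the homotopic map $u$. Proposition \ref{prop:family} now provides a map $F:T'\to Z(\kappa,\rho)$ with $qF\simeq\alpha|_{T'}$. Let $Z_0$ be the component containing the image of $F$.

Let $s:M\to T$ be the map with coordinates $u_i/|u_i|$. Then $s\alpha:T\to T$ is the finite covering which raises each coordinate to the $m$th power. Pull this covering back along $sq:Z_0\to T$. We obtain a finite covering of $Z_0$, equipped with a map $\psi$ to $T$. Since $sqF\simeq s\alpha\iota$, the homotopy lifting property gives a lift $\phi$ of $F$ to this covering with $\psi\phi\simeq\iota$.

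Let $Y$ be the component of the covering that contains the image of $\phi$. By Proposition \ref{prop:dimension}, it has the homotopy type of a CW complex of dimension at most $p-1$. So Lemma \ref{lemma:skeleton} applies to $Y$. Its conclusions pass to $Z_0$, which has the same universal cover and whose fundamental group contains $\pi_1(Y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:groups}]
Suppose that $p\ge3$, and take $\rho=\one$ and $Z_0$ as above. By Proposition \ref{prop:cover}, the space $\Aff\times Z_0$ is a connected covering space of $X(\kappa)$. The universal cover of $\Aff$ is contractible, and $\pi_1(\Aff)=\Z$. Theorem \ref{thm:groups} therefore follows from Theorem \ref{thm:fibres}. In particular $\pi_{p-1}(X(\kappa))\neq0$, and $p-1\ge2$. Together with Corollary \ref{cor:small}, this proves Theorem \ref{thm:main}.
\end{proof}

\begin{example}
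Take $\kappa=(1,\ldots,1)$. The space of monic polynomials $f$ of degree $n$ for which both $f$ and $f'$ are squarefree is aspherical exactly when $n\le3$. For $n\ge4$ its homotopy group $\pi_{n-2}$ has infinite rank. The space of quartics in Example \ref{ex:quartic} has homotopy groups of infinite rank in every degree greater than one.
\end{example}

\begin{remark}
For $p\ge4$ our argument says nothing about the groups $\pi_l(X(\kappa))$ with $2\le l\le p-2$. If they all vanish, then Proposition \ref{prop:dimension} implies that the universal cover of $X(\kappa)$ is homotopy equivalent to an infinite wedge of spheres of dimension $p-1$. For $p=3$ this range is empty, and so the universal cover of every stratum with three critical points is homotopy equivalent to an infinite wedge of $2$-spheres.
\end{remark}

\end{document}
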